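# A short proof of the classification of graphs of diameter three with fewer lines than vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matamala and Villarroel-Sepúlveda proved that exactly fourteen graphs of diameter three have fewer lines than vertices. We give a short, self-contained proof. We fix one shortest path of length three and distinguish lines by their intersections with it. An explicit rule produces $n-2$ distinct lines in every graph of diameter three on $n\ge5$ vertices. The classification follows because an exceptional graph has room for only one more line.

## 1. Introduction

Let $G$ be a finite connected graph with vertex set $V$, and put $n=|V|$. Write $|uv|$ for the distance between $u$ and $v$. Three distinct vertices are *collinear* if one of their three distances is the sum of the other two. For $u\ne v$, the *line* $\overline{uv}$ consists of $u$, $v$ and all vertices collinear with them. Let $\ell(G)$ be the number of distinct lines. A line equal to $V$ is *universal*. The same definitions apply in any metric space.

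**Previous results.** Chen and Chvátal [2] conjectured that every metric space on $n\geq 2$ points has a universal line or at least $n$ lines. Huang [5] proved this with $\Omega(n^{2/3})$ in place of $n$. Chvátal proved the conjecture when all nonzero distances are 1 or 2 [3], and asked for a proof for graphs of diameter three [4, Problem 2]. Such graphs have $\Omega(n^{4/3})$ lines [1], so only finitely many have $\ell(G)<n$.

Matamala [6] classified the graphs of diameter two with $\ell(G)<n$. Matamala and Villarroel-Sepúlveda [7] then solved Chvátal's problem by proving the following.

**Theorem.** *A graph $G$ of diameter three satisfies $\ell(G)<n$ if and only if it is isomorphic to one of the following fourteen graphs.*

1. *The path $abcd$, or this path together with a fifth vertex whose neighbourhood is $\{b\}$, $\{a,b\}$, $\{a,c\}$, $\{b,c\}$ or $\{a,b,c\}$ (six graphs).*
2. *The graph $M_{p,p_1,\dots,p_q}$, obtained by joining $K_p$ by a perfect matching to the disjoint union of $K_{p_1},\dots,K_{p_q}$, where $p=p_1+\dots+p_q\in\{3,4\}$ and $q\ge2$ (six graphs).*
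3. *The graph $M'_{2p}$, obtained by joining two copies of $K_p$ by a matching of size $p-1$, where $p\in\{3,4\}$ (two graphs).*

In [7] the graphs in item 1 are called $M_{2,1,1}$, $G_d$, $G_c$, $G_a$, $M_{3,1,1}$ and $G_b$, respectively.

**What is new.** The contribution of this paper is the proof. The only earlier proof I know of, that of [7], studies the ways in which lines through a vertex can coincide. It has five main cases, each with its own count of lines, and 27 numbered claims.

Here one short count (Lemma 1) applies to all graphs of diameter three on at least five vertices. Its lines are chosen so that they cannot coincide. The remaining checks are read from one small table, and no computer search or outside theorem is used. The argument also proves the Chen–Chvátal conjecture for a class of metric spaces that need not come from graphs (Section 7).

I share with [6, 7] the elementary fact (F2) below, and the general plan of exhibiting nearly $n$ lines and then looking for more.

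## 2. Types and patterns

Let $G$ have diameter three. The first fact below is immediate from the definition, and the second follows from it.

**(F1)** Three vertices are collinear if and only if their distances are $1,1,2$ or $1,2,3$. In particular, the distances of a collinear triple have an even sum.

**(F2)** If $u\ne v$ and $|pu|=|pv|\ge2$, then $p,u,v$ are not collinear. Hence $p\notin\overline{uv}$ and $\overline{pu}\ne\overline{pv}$.

Fix a path $abcd$ with $|ad|=3$, and let $P=\{a,b,c,d\}$. Vertices of $V\setminus P$ are called *outside*. We use three notions.

- The *trace* of a line is its intersection with $P$. We write subsets of $P$ as words.
- The *type* of an outside vertex $v$ is the four-digit word $|va|\,|vb|\,|vc|\,|vd|$. A star stands for any digit.
- The *pattern* of $v$ is the graph on $P$ in which $pq$ is an edge when $v,p,q$ are collinear.

Thus, for distinct $p,q\in P$, the line $\overline{pq}$ consists of $P$ and the outside vertices whose pattern contains $pq$. For an outside vertex $v$, **the trace of $\overline{pv}$ consists of $p$ and its neighbours in the pattern of $v$.**

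Consecutive digits of a type differ by at most 1, and the first and last digits are not both 1. So the following table lists all types that contain a 1. The patterns come from (F1). The right half is obtained from the left half by reversing the path.

| type | pattern | reversed type | pattern |
|---|---|---|---|
| 1112 | $ac,ad,cd$ | 2111 | $ab,ad,bd$ |
| 1123 | $bc,bd,cd$ | 3211 | $ab,ac,bc$ |
| 1233 | $ab,ac,bc$ | 3321 | $bc,bd,cd$ |
| 1212, 1232 | $ab,ac,ad,bc,cd$ | 2121, 2321 | $ab,ad,bc,bd,cd$ |
| 2123 | $ab,bc,bd,cd$ | 3212 | $ab,ac,bc,cd$ |
| 1222 | $ab,ad$ | 2221 | $ad,cd$ |
| 2122 | $ab,bc$ | 2212 | $bc,cd$ |
| 1122 | $ad,bc$ | 2211 | $ad,bc$ |
| 1223, 2112 | $ab,cd$ | 3221, 2112 | $ab,cd$ |

If the type of $v$ contains no 1, its pattern consists of those of $ab,bc,cd$ whose ends are at different distances from $v$.

**(F3)** No pattern is complete, and no two patterns are complementary.

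Indeed, no pattern contains both $ac$ and $bd$, and a pattern containing one of them contains a triangle. Two complementary patterns would therefore each contain a triangle. But any two triangles on four vertices share an edge.

## 3. The count

To each outside vertex $v$, assign *standard lines* by the following rules. The last column follows from (F1).

| rule | condition | line | trace |
|---|---|---|---|
| S1 | $\lvert va\rvert=2$ | $\overline{av}$ | contains $a$ but not $c$ |
| S2 | $\lvert vc\rvert=2$ | $\overline{cv}$ | contains $c$ but not $a$ |
| S3 | $\lvert va\rvert,\lvert vc\rvert$ odd and $\lvert vb\rvert=2$ | $\overline{bv}$ | $abc$ |
| S4 | type $333{*}$ | $\overline{bv}$ | $b$ |
| S5 | type $1112$ | $\overline{dv}$ | $acd$ |

Call a line *extra* if it is neither standard nor generated by two vertices of $P$. Define:

- $k$, the number of distinct lines generated by two vertices of $P$;
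- $t$, the number of vertices of type $2{*}2{*}$;
- $e$, the number of extra lines.

**Lemma 1.** *If $n\ge5$, then $k\ge2$ and $\ell(G)=n-4+k+t+e$. In particular, $\ell(G)\ge n-2$.*

*Proof.* If neither S1 nor S2 applies to $v$, then $|va|$ and $|vc|$ are odd. In that case S3, S4 or S5 applies, according as $|vb|$ is 2, 3 or 1. So exactly one rule applies to each outside vertex, except that two rules apply to those of type $2{*}2{*}$.

Lines from different rules have different traces. Lines from the same rule are distinct by (F2). Hence there are $n-4+t$ standard lines, and none contains $P$. This gives the formula.

Finally, some outside vertex has a neighbour in $P$. Its pattern is neither empty nor complete, so $k\ge2$. ∎

**In the rest of this section and in Sections 4 and 5, assume that $n\ge5$ and $\ell(G)<n$.** Lemma 1 gives

$$(k-2)+t+e\le1. \tag{1}$$

The same inequality holds for the path $dcba$, so every consequence of (1) may also be used reversed.

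A line with trace $d$ is always extra. If $v$ had type $2{*}22$, it would contribute to $t$, and $\overline{dv}$ would have trace $d$. This contradicts (1), so

$$\text{no vertex has type } 2{*}22. \tag{2}$$

## 4. All patterns are equal

**Lemma 2.** *All outside vertices have the same nonempty pattern $\Gamma$.*

*Proof.* **Step 1: $k=2$.** Suppose $k\ge3$. Then $t=e=0$ for both directions of the path. So no vertex has type $2{*}2{*}$ or ${*}2{*}2$, and neither $a$ nor $d$ is isolated in the pattern of any vertex. By Section 2, this leaves only the types 1112, 2111 and

$$
\begin{aligned}
&1122,\ 2211 &&\text{with pattern }\{ad,bc\},\\
&1223,\ 3221,\ 2112,\ 2332,\ 3223 &&\text{with pattern }\{ab,cd\}.
\end{aligned}\tag{3}
$$

In particular, rule S4 is never used, so a line with trace $b$ would be extra. This excludes 1112, and by reversal 2111.

Every standard line now has trace $ab$, $bc$, $cd$ or $ad$. Both patterns in (3) occur, since otherwise $k=2$. Take $u$ with the first pattern and $v$ with the second. Modulo 2, the type of $u$ is 1100 or 0011, and the type of $v$ is 1001 or 0110. Hence the parity of $|pu|+|pv|+|uv|$ alternates as $p$ runs through $a,b,c,d$. By (F1), the trace of $\overline{uv}$ is contained in $ac$ or in $bd$. So $\overline{uv}$ is extra, a contradiction.

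**Step 2: the nonempty patterns agree.** Since $k=2$, the six pairs in $P$ fall into two classes according to the line they generate. The pattern of each outside vertex is a union of classes. By (F3), all nonempty patterns that occur equal the same class. Call it $\Gamma$.

**Step 3: no pattern is empty.** A vertex $v$ with empty pattern has type 2222 or 3333, and so has type 3333 by (2). The line $\overline{dv}$ has trace $d$ and is extra.

Since $\{bd\}$ is not a pattern, $\Gamma$ has an edge at some $p\in\{a,c\}$. A standard line with trace $p$ would have the form $\overline{pu}$ with $|pu|=2$. But such a vertex $u$ is not of type 3333, so it has pattern $\Gamma$, and the trace of $\overline{pu}$ contains more than $p$. Thus $\overline{pv}$, which has trace $p$, is a second extra line. This contradicts (1). ∎

Every edge of $\Gamma$ generates a universal line. So the Chen–Chvátal conjecture for graphs of diameter three is already proved at this point, the case $n=4$ being trivial.

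## 5. Identifying the graph

Item 1 of the Theorem lists all graphs of diameter three with $n\le5$. Indeed, the neighbourhood of a fifth vertex is nonempty, does not contain both $a$ and $d$, and is neither $\{a\}$ nor $\{d\}$. Up to reversal, this leaves the five listed sets. So assume $n\ge6$, which means that there are at least two outside vertices.

**Lemma 3.** *$\Gamma$ is $\{ad,bc\}$ or $\{ab,cd\}$.*

*Proof.* Some outside vertex has a neighbour in $P$, so $\Gamma$ appears in the table of Section 2. By reversal, it suffices to show that no vertex $v$ has a type in the first seven rows of the left half. Type 2122 is excluded by (2).

*Types 2123, 1212, 1232.* By Lemma 2, either all outside vertices have type 2123, or all have type 1212 or 1232. So $t\ge2$ for one direction of the path, contrary to (1).

*Types 1222, 1233.* The only neighbour of $v$ in $P$ is $a$. Hence the next vertex on a shortest path from $v$ to $d$ is outside, and its type ends in 1 or 2, respectively. No such type has the same pattern as $v$.

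*Types 1112, 1123.* The previous case, reversed, excludes 3321. So all outside vertices have the same type as $v$. Every standard line has trace $acd$ or $bcd$, respectively, so every line missing $d$ is extra. One such line is $\overline{bv}$ or $\overline{av}$, respectively, whose trace is a single vertex. If $u$ is another outside vertex, the trace of $\overline{uv}$ is $\varnothing$, $abc$ or $ab$. This is a second extra line, contrary to (1). ∎

**Lemma 4.** *$G$ is one of the graphs in items 2 and 3 of the Theorem.*

*Proof.* Split the outside vertices into two sets by type:

| $\Gamma$ | types in $X$ | types in $Y$ |
|---|---|---|
| $\{ad,bc\}$ | 2211 | 1122 |
| $\{ab,cd\}$ | 2112, 2332 | 1223, 3221, 3223 |

Let $m=\max(|X|,|Y|)$. Each edge of $\Gamma$ has one end at distance 2 from all of $X$, and the other end at distance 2 from all of $Y$. By (F2), each of the two edges is therefore the trace of at least $m$ lines.

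Call a line *inner* if it is generated by two vertices of $X$ or by two vertices of $Y$. By (F2), an inner line misses an end of each edge of $\Gamma$. Let $r$ be the number of inner lines. Including the two lines generated within $P$, we get

$$2m+2+r\le\ell(G)\le |X|+|Y|+3.$$

If $m\ge2$, then $r\ge1$, which forces $|X|=|Y|=m$ and $r=1$. The unique inner line then contains $X\cup Y$, and it misses $P$ by (F2). If $m=1$, then $|X|=|Y|=1$ because $n\ge6$, and there are no inner lines. In both cases,

$$|X|=|Y|=m,\quad\text{and every inner line equals }X\cup Y. \tag{4}$$

*The set $X$ is a clique, and $m\le2$.* Suppose $v$ has type 2332. Let $y$ be a common neighbour of $v$ and $a$, and let $y'$ be a common neighbour of $v$ and $d$. These are outside vertices of types 1223 and 3221. Then $a,y,v,y'$ is a shortest path, so $a\in\overline{yy'}$, contrary to (4).

Hence all of $X$ is adjacent to $c$. Since $c$ lies on no inner line, $X$ is a clique. A triangle is not collinear, so (4) gives $m\le2$.

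*The edges between $X$ and $Y$ form a perfect matching.* A vertex $y\in Y$ of type 1122, 1223, 3221 or 3223 has a common neighbour with $d$, $c$, $b$ or $b$, respectively. The types show that this neighbour is in neither $P$ nor $Y$. So each $y\in Y$ has a neighbour in $X$, which settles the case $m=1$.

Let $m=2$. By (4), each $y\in Y$ is collinear with the two vertices of $X$, so it is not adjacent to both. If the two vertices of $Y$ had the same neighbour in $X$, the other vertex of $X$ would be at distance 2 from both. It would then miss their line, contrary to (4).

*The case $\Gamma=\{ad,bc\}$.* All of $Y$ is adjacent to $a$, which lies on no inner line, so $Y$ is a clique. Thus $G$ consists of the cliques $Y\cup\{a,b\}$ and $X\cup\{c,d\}$, joined by a matching that misses only $a$ and $d$. This is $M'_{2p}$ with $p=m+2\in\{3,4\}$.

*The case $\Gamma=\{ab,cd\}$.* The clique $X\cup\{b,c\}$ is joined by a perfect matching to $R=Y\cup\{a,d\}$. No two vertices of $R$ are at distance 2. For pairs containing $a$ or $d$, this follows from the types and $|ad|=3$. For distinct $y,y'\in Y$, the neighbour of $y$ in $X$ is at distance 2 from $y'$ and lies on $\overline{yy'}$, so $|yy'|$ is odd by (F1).

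Hence $R$ induces a disjoint union of cliques. There are at least two of them, since $a$ and $d$ are not adjacent. So $G$ is $M_{p,p_1,\dots,p_q}$ with $p=m+2\in\{3,4\}$ and $q\ge2$. ∎

## 6. The fourteen graphs have fewer lines than vertices

The path on four vertices has one line. In each of the other graphs in item 1, the pairs in $P$ generate the two lines $P$ and $V$. The fifth vertex $v$ generates exactly two further lines, whose traces are read from its pattern:

| type of $v$ | 2123 | 1123 | 1212 | 2112 | 1112 |
|---|---|---|---|---|---|
| traces | $ab,\ bcd$ | $a,\ bcd$ | $abc,\ acd$ | $ab,\ cd$ | $b,\ acd$ |

So $\ell(G)=4<5$.

In items 2 and 3, label the two sides $x_1,\dots,x_p$ and $y_1,\dots,y_p$ so that every matching edge has the form $x_iy_i$. Then $|x_iy_j|=2$ for $i\ne j$, and all other nonzero distances are odd.

A triple with three different indices has an odd distance sum, so it is not collinear. A triple containing both $x_i$ and $y_i$ has distances $1,1,2$ or $1,2,3$, so it is collinear. The lines are therefore $V$ and the sets $\{x_i,y_i,x_j,y_j\}$ with $i\neq j$. Thus $\ell(G)=1+\binom p2<2p$ for $p\in\{3,4\}$.

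This completes the proof of the Theorem. ∎

## 7. A consequence for metric spaces

**Corollary.** *Suppose a metric space on $n$ points has all nonzero distances in $\{1,2,3\}$ and contains an isometric copy $P$ of the four-vertex path. Then it has a universal line or at least $n$ lines.*

*Proof.* We may assume $n\ge5$. Sections 2–4 use the graph structure only to find $P$ and a point with nonempty pattern. If such a point exists and there are fewer than $n$ lines, Lemma 2 gives a universal line.

Otherwise, every outside point has type 2222 or 3333. Let $s$ be the size of the larger of these two classes, so that $n\le2s+4$. By (F2), each point of $P$ is the trace of at least $s$ lines. Together with the line $P$, this gives $4s+1$ lines, which suffices unless $s=1$ and $n=6$.

In that case the two outside points $u,v$ have types 2222 and 3333. If $|uv|=1$, then $\overline{uv}$ is universal. If not, the eight lines $\overline{pu},\overline{pv}$ with $p\in P$ are distinct. ∎
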